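# The free Noether problem for arbitrary linear groups over arbitrary fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D$ be the free skew field on $m\ge2$ generators over any field, and let $G$ be any group of linear or affine changes of the generators. We prove that $D^G$ is a free skew field, of rank $|G|(m-1)+1$ if $G$ is finite and of countably infinite rank otherwise. Derksen and Volčič proved this for finite linear groups of order not divisible by the characteristic. We remove both restrictions. More generally, every skew subfield of $D$ containing the invariants of the full affine group is free.

## 1. Introduction

Let $k$ be a field and $m\ge2$. Let $R=k\langle x_1,\dots,x_m\rangle$ be the free algebra, and let $D$ be its universal skew field of fractions, the *free skew field of rank $m$*. Put
$$x_0=1,\qquad V=kx_1+\dots+kx_m,\qquad W=k\oplus V.$$
The group $\mathrm{Aff}_m(k)$ of linear automorphisms of $W$ fixing $1$ acts on $R$ and $D$. It contains $\mathrm{GL}_m(k)$.

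Lane [La] and Kharchenko [Kh] proved that $R^G$ is a free algebra for every field $k$ and every $G\le \mathrm{GL}_m(k)$. The *free Noether problem* asks whether $D^G$ is a free skew field. This does not follow from their theorem, because free generators of $R^G$ may satisfy rational relations.

### Previous results

- Agler, McCarthy and Young [AMY], building on [AY], studied the interchange of two variables $x,y$ over $\mathbb C$. With $u=(x+y)/2$ and $v=(x-y)/2$, every symmetric polynomial is a rational function of $u,v^2,vuv$. Cushing, Pascoe and Tully-Doyle [CPT] extended this phenomenon to finite abelian groups.
- Klep, Pascoe, Podlogar and Volčič [KPPV] worked over algebraically closed fields of characteristic zero. They proved freeness for finite abelian groups and certain representations of solvable groups, and conjectured it for all finite groups.
- The best previous result is due to Derksen and Volčič [DV]. If $G\le\mathrm{GL}_m(k)$ is **finite** and **$\operatorname{char}k$ does not divide $|G|$**, then $D^G$ is free of rank $|G|(m-1)+1$. In the modular case their results give generation by at most $|G|^2(m-1)+|G|$ elements. They also found a nonlinear involution whose fixed skew field is not free, so the free Lüroth problem has a negative answer in general.

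For infinite groups, Lu [Lu] has recently studied noncommutative polynomials and functions invariant under compact Lie groups, chiefly $\mathrm{SU}(2)$. To my knowledge, the free Noether problem has remained open both for modular finite groups and for general infinite groups.

### New results

**Theorem A.** *Let $k$ be any field and $G$ any subgroup of $\mathrm{Aff}_m(k)$. Then $D^G$ is a free skew field over $k$. Its rank is $|G|(m-1)+1$ if $G$ is finite, and $\aleph_0$ if $G$ is infinite.*

This is the case $H=kG$ of the next theorem. Taking $H$ to be an enveloping algebra covers the constants of any Lie algebra of affine derivations.

**Theorem B.** *Let a cocommutative Hopf algebra $H$ act on $D$ as a module algebra, with $HW\subseteq W$. Let $E=D^H$, and let $d$ be the right dimension of $D$ over $E$. Then $E$ is a free skew field, of rank $d(m-1)+1$ if $d<\infty$ and of rank $\aleph_0$ otherwise.*

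We also obtain a positive Lüroth theorem.

**Theorem C.** *Every skew subfield of $D$ containing $D^{\mathrm{Aff}_m(k)}$ is free.*

### Method

The starting point is the idea of [AMY] that dividing by the invariant $v^2$ collapses the infinite list of invariants $vu^jv$. We read this as follows. The elements $1,v$ form a basis over the invariants, and multiplication by the variables has only three nonscalar structure constants:
$$u\cdot1=1\cdot u,\qquad u\cdot v=v\cdot (v^2)^{-1}(vuv),\qquad v\cdot v=1\cdot v^2 .$$

In general we build such a basis greedily, as in [DV], and take its structure constants. The basis in [DV] spans a $G$-stable space, obtained from complete reducibility. We instead follow a composition series of $R$. The main step, Proposition 5.1, shows that a composition factor of dimension $r$ contributes at most $r$ new structure constants, whether or not it splits off.

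Freeness is detected by universal derivations, a technique going back to [Sc]; see also [C1, §5.8]. Our proof of the criterion is an algebraic version of an argument of Mai, Speicher and Yin [MSY]. Infinite groups are handled using an analogue of the Picard–Vessiot ring, followed by a Nielsen–Schreier step like that in [CPT, KPPV].

## 2. Preliminaries

All algebras, skew subfields and unadorned tensor products are over $k$. A product $AB$ of subspaces means the span of the products. Elements of a skew field are called *free* if the skew subfield they generate is the free skew field on them. We use two published facts.

**(F1)** [C2, §7.5] A square matrix over $k\langle X\rangle$ is *full* if it does not factor through a smaller size. Such a matrix is invertible over the free skew field exactly when it is full. A homomorphism from $k\langle X\rangle$ that inverts all full matrices extends uniquely to the free skew field.

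By Higman's linearization, every square matrix can be made affine-linear by adding an identity block and applying elementary operations. Hence $\eta_1,\dots,\eta_n$ are free provided $A(\eta)$ is invertible for every full matrix $A=A_0+\sum A_iy_i$ with scalar matrices $A_i$.

**(F2)** [Le] Let $F$ be the free group on $X$, with a bi-invariant total order. Then $X$ is free in the Malcev–Neumann skew field $k((F))$.

We regard $D$ as a subfield of $k((F))$, where $F$ is free on $x_1,\dots,x_m$. Taking the least element of the support gives a valuation $\nu:D^\times\to F$.

**Lemma 2.1.**

(a) *For every skew field $\Delta$, the ring $\Delta\otimes D$ embeds in a skew field.*

(b) *If $U$ is a finite-dimensional simple module over an algebra $H$, and $L\subseteq D$ is a skew subfield, then $U\otimes L$ is a simple $(H,L)$-bimodule.*

(c) (Cohn) *The centralizer $Z$ of any $a\in D\setminus k$ is commutative, and $\nu(Z^\times)$ is cyclic.*

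*Proof.* (a) Comparing coefficients shows that $\Delta\otimes k((F))\to\Delta((F))$ is injective.

(b) The image of $H$ in $\operatorname{End}_kU$ is $M_r(\Delta)$, where $\Delta$ is a finite-dimensional division algebra and $U=\Delta^r$. By (a), $\Delta'=\Delta\otimes L^{\mathrm{op}}$ is a domain. It is finite-dimensional over $L^{\mathrm{op}}$, so it is a skew field. Thus $U\otimes L=(\Delta')^r$ is simple over $M_r(\Delta')$.

(c) After subtracting a scalar, assume $\nu(a)\ne1$. The group $\nu(Z^\times)$ centralizes $\nu(a)$ in $F$, so it is cyclic. Choose $z\in Z$ such that $\nu(z)>1$ generates it. By repeatedly subtracting leading terms, we can approximate any element of $Z$ by Laurent polynomials in $z$, with error of value at least $\nu(z)^n$ for any given $n$. Hence all commutators in $Z$ vanish. ∎

Let $\Omega=D\otimes V\otimes D$. Applying (F1) to the square-zero extension $D\oplus\Omega$ gives a derivation
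$$\partial:D\to\Omega,\qquad \partial x_i=1\otimes x_i\otimes1\quad(i\ge1).$$
Define $\mu:\Omega\to D\otimes D$ by $\mu(a\otimes v\otimes b)=av\otimes b-a\otimes vb$. Then
$$\mu(\partial f)=f\otimes1-1\otimes f, \tag{1}$$
since both sides are derivations that agree on $V$.

**Lemma 2.2.** *Let $Q\subseteq D$ be a skew subfield and $\eta_1,\dots,\eta_n\in Q$. If the $\partial\eta_i$ are linearly independent over $Q\otimes Q^{\mathrm{op}}$, then the $\eta_i$ are free.*

*Proof.* Let $A=A_0+\sum A_iy_i$ have size $N$, with $A(\eta)$ singular. Consider pairs of subspaces $U,U'\subseteq k^N$ such that $A_iU\subseteq U'$ for all $i\ge0$ and $A(\eta):U\otimes Q\to U'\otimes Q$ is not injective. Choose a pair minimizing $\dim U+\dim U'$. If $\dim U'<\dim U$, then $A$ factors through size $\dim U'+N-\dim U<N$, so it is not full, as required.

Suppose that $\dim U'\ge\dim U$. Choose bases, and now let $A_i$ denote the restricted matrices. There are a nonzero column $q$ and a nonzero row $p$ over $Q$ with $A(\eta)q=0$ and $pA(\eta)=0$. By minimality of $U$, the entries $q_b$ are independent over $k$. We have
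$$0=p\,\partial\big(A(\eta)q\big)=\sum_{i\ge1}\sum_b(pA_i)_b\,(\partial\eta_i)\,q_b .$$
Therefore $\sum_b(pA_i)_b\otimes q_b=0$, and so $pA_i=0$, for every $i\ge1$. It follows that $pA_0=0$ too. Applying a suitable $k$-linear functional to the entries of $p$ gives a nonzero scalar row annihilating all the $A_i$. Its kernel can replace $U'$, contradicting minimality. ∎

We will also use the following standard device. Let $N$ be a left or right $D$-subspace of a space of finitely supported vectors over $D$. Call a nonzero vector of $N$ *reduced* if it has minimal support and some coordinate equal to $1$. The reduced vectors span $N$. If an automorphism $\sigma$ of $D$, acting coordinatewise, preserves $N$, then it fixes each reduced vector $d$, because $\sigma d-d$ has smaller support.

## 3. The locally finite part of $D$

In §§3–6, $H$ and $E$ are as in Theorem B. The counit is $\varepsilon$ and the antipode is $S$. Vector spaces over $E$ and $D$ are right spaces unless stated otherwise.

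The convolution algebra $\operatorname{Hom}_k(H,D)$ contains $H^*\otimes D$. Here $H^*$ is central, and $d\in D$ is identified with $h\mapsto\varepsilon(h)d$. Put $\hat a(h)=ha$. Then $a\mapsto\hat a$ is a ring homomorphism, and $E=\{a:\hat a=a\}$. For $H=kG$, the convolution algebra is just the ring of functions $G\to D$.

For $a,b\in D$ we have
$$a\,(hb)=\sum h_{(2)}\big((S(h_{(1)})a)\,b\big). \tag{2}$$
A finite-dimensional $H$-module with basis $u_i$ has a *coefficient matrix* $\rho$ over $H^*$, defined by $hu_i=\sum_j\rho_{ij}(h)u_j$. It is invertible, with inverse $\rho\circ S$.

**Lemma 3.1** (Artin's lemma).

(a) *If $a_1,\dots,a_n\in D^r$ are independent over $E$, then $\hat a_1,\dots,\hat a_n$ are independent over $D$. The same holds on the left. In particular, if $M\subseteq D$ is an $E$-subspace and $\hat a\in\hat MD$, then $a\in M$.*

(b) *For every finite-dimensional $H$-module $U$, $\dim_E\operatorname{Hom}_H(U,D)\le\dim_kU$.*

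*Proof.* (a) The space $N=\{d\in D^n:\sum\hat a_id_i=0\}$ is $H$-stable by (2). If $d\in N$ is reduced, then $hd-\varepsilon(h)d$ has smaller support, so $d\in E^n$. Evaluating at $1\in H$ gives $\sum a_id_i=0$, a contradiction. Thus $N=0$. For the left version, apply this argument to the $H$-module algebra $D^{\mathrm{op}}$.

(b) Identify $\phi\in\operatorname{Hom}_H(U,D)$ with the column $a=(\phi(u_i))_i$, which satisfies $\hat a=\rho a$. A $D$-linear relation among such columns is also a relation among the $\hat a$. By (a), columns independent over $E$ are therefore independent over $D$. ∎

Let $\gamma=(\gamma_{ij})_{0\le i,j\le m}$ be the coefficient matrix of $W$, so that $\hat x_i=\sum_j\gamma_{ij}x_j$. List the commutators $[x_i,x_j]$, $1\le i<j\le m$, as $c_1,\dots,c_N$. They span a copy of $\Lambda^2(W/k)$. Thus the nonzero polynomial
$$s=\sum_{\sigma\in \mathfrak S_N}\operatorname{sgn}(\sigma)\,c_{\sigma(1)}\cdots c_{\sigma(N)}$$
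satisfies
$$\hat s=\chi s,\qquad \chi=(\det\gamma)^{m-1}.$$
Every word in $s$ contains each variable exactly $m-1$ times.

**Lemma 3.2.** *There are $e\ge0$ and $P\in M_{m+1}(R)$, invertible over $D$, such that $\hat P=\chi^e\gamma P$.*

*Proof.* Consider the left $D$-space of rows $(d_0,\dots,d_m)$ with $\sum_i d_is^nx_i=0$ for all $n\in\mathbb Z$. It is stable under conjugation by $s$. If it is nonzero, a reduced row has entries commuting with $s$. Since $\sum d_ix_i=0$, two nonzero terms have the same value, say $\nu(d_i)x_i=\nu(d_j)x_j$ with $i\neq j$.

By Lemma 2.1(c), $\nu(d_i),\nu(d_j),\nu(s)$ lie in one cyclic group. Their images in the abelianization $\mathbb Z^m$ of $F$ are therefore multiples of $(1,\dots,1)$. The image of $x_ix_j^{-1}$ is not such a multiple, since $m\ge2$. This is a contradiction.

Hence some matrix $(s^{n_j}x_i)_{0\le i,j\le m}$ is invertible. After multiplying it on the left by a power of $s$, assume all $n_j\ge0$. Take $e=\max n_j$ and $P_{ij}=s^{n_j}x_is^{e-n_j}$. ∎

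Define a $\mathbb Z$-graded subalgebra of $D$ by
$$\mathbb E=\begin{cases}E,\ \text{in degree }0,&\text{if }\chi\text{ has finite order},\\ \bigoplus_{n\in\mathbb Z}s^nE,&\text{otherwise}.\end{cases}$$
In the second case $s^nE=Es^n=\{a:\hat a=\chi^na\}$, and $\mathbb E$ is a skew Laurent polynomial ring over $E$. In both cases $\mathbb E$ is an Ore domain. It is also a *graded division algebra*: its nonzero homogeneous elements are invertible. Over a graded division algebra, every independent homogeneous subset of a graded module extends to a homogeneous basis. Every graded subspace of $\mathbb E$ is $H$-stable.

Put $B=R\mathbb E$. This is a union of finite-dimensional $H$-submodules. Let $C\subseteq H^*$ be the commutative algebra generated by the $\gamma_{ij}$ and $\chi^{-1}$. It contains $(\det\gamma)^{-1}$, so it is stable under $c\mapsto c\circ S$. Let $C_n$ be the span of the products of at most $n$ of these generators, and put
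$$B_n=\{a\in D:\hat a\in C_nD\}.$$
By Lemma 3.1(a), on either side,
$$\dim_EB_n\le\dim_kC_n,\quad\text{which is bounded by a polynomial in }n. \tag{3}$$

**Proposition 3.3.**

(a) *We have $\hat BD=CD$ and $B=\bigcup_nB_n$. In particular, $B$ is a ring.*

(b) *The ring $B$ is left and right Ore, with skew field of fractions $D$.*

(c) *Every finite-dimensional $H$-submodule of $D$ lies in $B$.*

(d) *We have $\partial B\subseteq D\otimes V\otimes B$.*

*Proof.* (a) Clearly $\hat B\subseteq CD$. If $c\in H^*\cap\hat RD$, then $c\hat RD=\hat RcD\subseteq\hat RD$. This applies to $\chi=\hat ss^{-1}$ and to the entries of $\chi^e\gamma=\hat PP^{-1}$. In both cases of the definition of $\mathbb E$, it follows that
$$\hat BD=\sum_{n\in\mathbb Z}\chi^n\hat RD.$$
This space contains $D$ and is stable under multiplication by $\chi^{-1}$ and the $\gamma_{ij}$. So it equals $CD$. Lemma 3.1(a) now gives $B=\bigcup B_n$. Finally, $B_lB_n\subseteq B_{l+n}$.

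(b) If nonzero $a,b\in B_l$ satisfied $aB\cap bB=0$, then $\dim_EB_{n+l}\ge2\dim_EB_n$ for all $n$, contradicting (3). The left Ore condition follows in the same way. The skew field of fractions contains $R$, so it is $D$.

(c) Let $U$ be such a submodule, and put $I=\{b\in B:Ub\subseteq B\}$. This right ideal is nonzero by (b) and $H$-stable by (2). Choose a nonzero finite-dimensional submodule of $I$, with basis column $u$ and coefficient matrix $\rho$.

The entries of $\hat u=\rho u$ lie in $C\otimes D$, and the $u_i$ are independent over $k$. Hence $\rho$ has entries in $C$, and so does $\rho^{-1}=\rho\circ S$. The entries of $u=\rho^{-1}\hat u$ therefore lie in
$$\hat IC\subseteq\hat I\hat BD\subseteq\hat ID.$$
Thus $1\in\hat ID$. Lemma 3.1(a) gives $1\in I$, that is, $U\subseteq B$.

(d) Give $V$ the module structure of $W/k$, and give $\Omega$ the diagonal action. Then $\partial$ is $H$-linear. Indeed, sending $a$ to $h\mapsto(ha,\partial(ha))$, or to $h\mapsto(ha,h\partial a)$, defines two ring homomorphisms $D\to\operatorname{Hom}_k(H,D\oplus\Omega)$ that agree on $V$.

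For $f\in E$, write $\partial f=\sum\omega_l\otimes b_l$ with $\omega_l\in D\otimes V$ independent over $k$. Since $\partial f$ is invariant,
$$\sum\omega_l\otimes hb_l=\sum S(h)\omega_l\otimes b_l .$$
So the $b_l$ span an $H$-submodule, and they lie in $B$ by (c). The elements $b\in B$ with $\partial b\in D\otimes V\otimes B$ form a subring containing $R$ and $E$. When $\mathbb E\ne E$, this subring also contains $s^{-1}$, because $\partial(s^{-1})=-s^{-1}(\partial s)s^{-1}$. Hence it is all of $B$. ∎

## 4. A Schreier transversal along a composition series

We construct finite-dimensional $H$-submodules
$$0=R_0\subset R_1=k\subset R_2\subset\cdots$$
of $R$ with simple quotients, together with indices $0^+<1^+<2^+<\cdots$, such that
$$R_{i^+}=k+VR_i,\qquad i^+>i.$$
Start with $0^+=1$. Suppose the chain has been constructed up to $(i-1)^+$, where $i\geq1$. Then $R_i\subseteq k+VR_{i-1}$, so $k+VR_i=WR_i$ is $H$-stable. It properly contains $R_{(i-1)^+}$. Insert a composition series between these two modules, and call its last index $i^+$. The union of the resulting chain is a left ideal containing $1$, so it is $R$.

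If $(i-1)^+<j\le i^+$, call $i$ the *parent* of $j$ and $j$ a *child* of $i$. Note that $i<j$. Choose vector space complements $R_j=R_{j-1}\oplus Y_j$ recursively, starting with $Y_1=k$. Since $R_{i^+}=R_{(i-1)^+}\oplus VY_i$, we can arrange that
$$VY_i=\bigoplus_{j\text{ a child of }i}Y_j. \tag{4}$$
Each $Y_j$ consists of homogeneous polynomials of one degree. It need not be $H$-stable. Put $M_j=R_j\mathbb E$.

**Lemma 4.1.** *Either $M_j=M_{j-1}$, or multiplication induces a bijection $Y_j\otimes\mathbb E\to M_j/M_{j-1}$.*

*Proof.* Put $U=R_j/R_{j-1}$. The surjection $U\otimes\mathbb E\to M_j/M_{j-1}$ is $H$-linear and right $\mathbb E$-linear. If $\mathbb E=E$, apply Lemma 2.1(b).

Otherwise $U\otimes\mathbb E=\bigoplus_n(U\otimes ks^n)\otimes E$, and each summand is a simple $(H,E)$-bimodule by Lemma 2.1(b). If $\rho$ is the coefficient matrix of $U$, that of $U\otimes ks^n$ is $\chi^n\rho$. These matrices have distinct determinants, so the summands are pairwise nonisomorphic. The kernel is therefore a sum of some of them. It is stable under right multiplication by $s^{\pm1}$, so it is zero or everything. ∎

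Call $j$ *standard* if $M_j\ne M_{j-1}$. If $i$ is not standard, then
$$M_{i^+}=\mathbb E+VM_i=\mathbb E+VM_{i-1}=M_{(i-1)^+},$$
so no child of $i$ is standard. Call $j$ a *border index* if it is not standard but its parent is. Define
$$T=\bigoplus_{j\text{ standard}}Y_j,\qquad Z=\bigoplus_{j\text{ border}}Y_j,\qquad T_j=T\cap R_j,\qquad Z_j=Z\cap R_j.$$
Write $T=k\oplus T_+$, where $T_+$ is the part of positive degree. Lemma 4.1 and (4) give the following, with all isomorphisms induced by multiplication:
$$T_j\otimes\mathbb E\cong M_j,\qquad T\otimes\mathbb E\cong B,\qquad V\otimes T\cong VT=T_+\oplus Z. \tag{5}$$

## 5. The structure constants

### Counting them

**Proposition 5.1.** *There are graded division subalgebras $k=\mathbb K_1\subseteq\mathbb K_2\subseteq\cdots$ of $\mathbb E$ such that $R_j\subseteq T_j\mathbb K_j$ and:*

- *if $j$ is not a border index, then $\mathbb K_j=\mathbb K_{j-1}$;*
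- *if $j$ is a border index, then $\mathbb K_j$ is generated, as a graded division algebra, by $\mathbb K_{j-1}$ and at most $\dim Y_j$ homogeneous elements.*

*Proof.* Use induction on $j$, and write $\mathbb K=\mathbb K_{j-1}$. If $j$ is standard, then $Y_j\subseteq T_j$ and there is nothing to do. If the parent $i$ of $j$ is not standard, then $T_i=T_{i-1}$, and
$$Y_j\subseteq VY_i\subseteq VT_{i-1}\mathbb K\subseteq R_{(i-1)^+}\mathbb K\subseteq T_{j-1}\mathbb K .$$

Now let $j$ be a border index. The right $\mathbb K$-module
$$N=T_{j-1}\mathbb K=R_{j-1}\mathbb K$$
is $H$-stable. By (5), multiplication identifies $N\otimes_{\mathbb K}\mathbb E$ with $M_{j-1}$, which contains $R_j$. Choose homogeneous $\eta_1,\dots,\eta_r\in\mathbb E$, with $r$ minimal, such that
$$R_j\subseteq N+N\eta_1+\dots+N\eta_r. \tag{6}$$
Let $\mathbb K_j$ be generated by $\mathbb K$ and these elements. It remains to prove $r\le\dim Y_j$.

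The elements $1,\eta_1,\dots,\eta_r$ are left independent over $\mathbb K$, since a homogeneous relation would let us omit some $\eta_l$. Thus the sum in (6) is direct, and each $y\in R_j$ has a unique expression
$$y=f_0(y)+\sum_{l=1}^rf_l(y)\eta_l,\qquad f_l(y)\in N.$$
Every summand in (6) is $H$-stable, so the maps $\phi_l(y)=f_l(y)\eta_l$ are $H$-linear. For $l\ge1$ they vanish on $R_{j-1}\subseteq N$. Hence
$$\phi_1,\dots,\phi_r\in\operatorname{Hom}_H(R_j/R_{j-1},D).$$
By Lemma 3.1(b), it suffices to show that they are independent over $E$.

Suppose not. After renumbering, $\phi_r=\sum_{1\le l<r}\phi_le_l$ with $e_l\in E$. Then
$$f_r(y)=\sum_{1\le l<r}f_l(y)u_l,\qquad u_l=\eta_le_l\eta_r^{-1}.$$
Choose a degree-preserving left $\mathbb K$-linear projection $\lambda:\mathbb E\to\mathbb K$. Applying $1\otimes\lambda$ on $N\otimes_{\mathbb K}\mathbb E$ gives $f_r(y)=\sum_{1\le l<r}f_l(y)\lambda(u_l)$. Therefore
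$$y=f_0(y)+\sum_{1\le l<r}f_l(y)\big(\eta_l+\lambda(u_l)\eta_r\big).$$
The $r-1$ elements in parentheses are homogeneous and do not depend on $y$. This contradicts the minimality of $r$. ∎

List all the homogeneous elements chosen in Proposition 5.1, in order, as $\eta_1,\eta_2,\dots$. Let $n_j$ be the number chosen up to stage $j$, so that $n_j\le\dim Z_j$. Let $Q\subseteq D$ be the skew field of fractions of $\mathbb E$.

### They are free

**Proposition 5.2.** *We have $n_j=\dim Z_j$ for all $j$, and the $\eta_l$ are free.*

*Proof.* By (5) and clearing denominators, $T\otimes Q\to D$ is injective. Choose a right $Q$-linear retraction $D\to T\otimes Q$. Also use (5) to project $V\otimes T$ onto $Z_j$, killing $T_+$ and the remaining summands $Y_i$ of $Z$. Together these maps give a $(D,Q)$-bimodule map
$$\pi:\Omega\to\Omega_j:=D\otimes Z_j\otimes Q.$$

For $v\in V$ and $t\in T$ we have $\partial(vt)=1\otimes v\otimes t+v\,\partial t$. The parent of a standard index is standard, so induction using (4) gives
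$$\pi\partial t=0\quad(t\in T),\qquad \pi\partial z=1\otimes z\otimes1\quad(z\in Z_j).$$
Write $z\in Z_j$ as $\sum_a t_ac_a$, with $t_a\in T$ and $c_a\in\mathbb K_j$. Then
$$1\otimes z\otimes1=\sum_a t_a\,\pi\partial c_a .$$
Each $c_a$ is rational in $\eta_1,\dots,\eta_{n_j}$, so $\partial c_a\in\sum_{l\le n_j}Q(\partial\eta_l)Q$. Consequently the $n_j$ elements $\pi\partial\eta_l$ generate $\Omega_j$, which is a free module of rank $\dim Z_j\ge n_j$ over $D\otimes Q^{\mathrm{op}}$.

This ring embeds in a skew field by Lemma 2.1(a). Comparing ranks over that skew field shows that $n_j=\dim Z_j$ and that these generators are independent. In particular, $\partial\eta_1,\dots,\partial\eta_{n_j}$ are independent over $Q\otimes Q^{\mathrm{op}}$. Apply Lemma 2.2 for every $j$. ∎

### They generate

**Proposition 5.3.** *The algebra $\mathbb K=\bigcup_j\mathbb K_j$ equals $\mathbb E$.*

*Proof.* Using (5), define
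$$\beta:B\to D\otimes_{\mathbb K}\mathbb E,\qquad \beta(te)=t\otimes e\quad(t\in T,\ e\in\mathbb E).$$
Since $R\subseteq T\mathbb K$, we have $\beta(re)=r\otimes e$ for all $r\in R$. Hence $\beta(vb)=v\beta(b)$ for $v\in V$ and $b\in B$. The map $a\otimes b\mapsto a\beta(b)$ on $D\otimes B$ therefore kills $\mu(D\otimes V\otimes B)$.

Let $f\in\mathbb E$ be homogeneous. By (1) and Proposition 3.3(d), this map kills $f\otimes1-1\otimes f$. Thus
$$f\otimes1=1\otimes f\quad\text{in }D\otimes_{\mathbb K}\mathbb E.$$
If $f\notin\mathbb K$, then $1,f$ extend to a homogeneous left $\mathbb K$-basis of $\mathbb E$. In that case $1\otimes1$ and $1\otimes f$ are left independent over $D$, a contradiction. ∎

## 6. Proofs of Theorems A and B

*Proof of Theorem B.* By §5, $\mathbb E$ is generated as a graded division algebra by $\dim Z$ free homogeneous elements. We first compute this number.

If $T$ is finite-dimensional, (5) gives
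$$\dim Z=(m-1)\dim T+1. \tag{7}$$
If $T$ is infinite-dimensional, then so is $Z$. To see this, let $\tau_n$ and $\zeta_n$ be the dimensions of the parts of $T$ and $Z$ of polynomial degree $n$. By (5), $m\tau_n=\tau_{n+1}+\zeta_{n+1}$, so every $\tau_n$ is positive. If $Z$ were finite-dimensional, $\tau_n$ would grow exponentially. But the degree-$n$ part of $T$ lies in $B_n$, and a $k$-basis of it is independent over $E$. This contradicts (3). In all cases, $2\le\dim Z\le\aleph_0$.

*Case 1: $\mathbb E=E$.* Then $E$ is free of rank $\dim Z$. If $T$ is finite-dimensional, the domain $B$ is finite-dimensional over $E$. It is then a skew field containing $R$, so $B=D$ and $d=\dim T$. Formula (7) gives the stated rank. If $T$ is infinite-dimensional, then $d$ is infinite and the rank is $\aleph_0$.

*Case 2: $\mathbb E\ne E$.* Here $d$ is infinite, and $Q$ is the free skew field on the $\eta_l$. They generate a free group $\Gamma\le Q^\times$ of rank at least two. The degree map $\Gamma\to\mathbb Z$ is onto by Proposition 5.3. By the Nielsen–Schreier theorem, its kernel $\Gamma_0$ is free of rank $\aleph_0$.

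Let $E'\subseteq E$ be the skew subfield generated by $\Gamma_0$. By (F2), $Q$ embeds in $k((\Gamma))$, and $E'$ lands in $k((\Gamma_0))$. By (F2) again, $E'$ is free on a basis of $\Gamma_0$.

Choose $w\in\Gamma$ of degree one. It normalizes $E'$, so $\bigoplus_nE'w^n$ is a graded division subalgebra containing every $\eta_l$. It must equal $\mathbb E$. Taking degree zero gives $E=E'$. ∎

*Proof of Theorem A.* Take $H=kG$. By Lemma 3.1(a) and Proposition 3.3(a), $\dim_EB=\dim_kC$. The algebra $C$ consists of functions on $G$ and separates points. Its dimension is therefore $|G|$ if $G$ is finite, and infinite otherwise. In the finite case $B=D$, as above. Apply Theorem B. ∎

**Example.** Let $\operatorname{char}k=2$, and let $G$ interchange $x$ and $y$. Put
$$u=x+y,\qquad c=xy+yx,\qquad b=(x^{-1}+y^{-1})^{-1}u.$$
The construction gives $T=\operatorname{span}(1,x)$ and $Z=\operatorname{span}(u,ux,x^2)$, with
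$$ux=xu+c,\qquad x^2=x(u+u^{-1}c)+b.$$
Thus $u,c,b$ freely generate $D^G$. Replacing $b$ by $ub^{-1}$ gives the free generators
$$x+y,\qquad xy+yx,\qquad x^{-1}+y^{-1}.$$

## 7. Proof of Theorem C

Let $\mathcal O$ be the coordinate ring of the group scheme of linear automorphisms of $W$ fixing $1$. Let $\mathbb H=\mathcal O^\circ$ be its finite dual. This cocommutative Hopf algebra acts on $W$ and contains $k\,\mathrm{Aff}_m(k)$. Let $\gamma$ be the coefficient matrix of $W$. We will show that each skew field in Theorem C is the fixed field of a Hopf subalgebra of $\mathbb H$.

**Step 1: the action extends to $D$.** Consider the homomorphism
$$R\to\operatorname{Hom}_k(\mathbb H,D),\qquad x_i\mapsto\sum_j\gamma_{ij}x_j.$$
Its target is the inverse limit of the rings $A\otimes D$, where $A$ runs over the duals of the finite-dimensional subcoalgebras of $\mathbb H$. Each $A$ is a finite-dimensional commutative algebra. So invertibility of a matrix can be tested in the rings $k'\otimes D$, for the residue fields $k'$ of these algebras.

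The ring $k'\otimes D\subseteq k'((F))$ is a domain of finite dimension over $D$, hence a skew field. By (F2) it is the free skew field over $k'$. The invertible affine substitution induced by $\gamma$ extends to an automorphism of it by (F1). Thus full matrices over $R$ have invertible images, and our homomorphism extends to a map $a\mapsto\hat a$ on $D$.

Set $ha=\hat a(h)$. The identities $1a=a$ and $(gh)a=g(ha)$ are equalities of ring homomorphisms, into $D$ and $\operatorname{Hom}_k(\mathbb H\otimes\mathbb H,D)$ respectively. They hold on $V$, hence on $D$. So $D$ is an $\mathbb H$-module algebra.

Put $K=D^{\mathbb H}\subseteq D^{\mathrm{Aff}_m(k)}$. By Theorem B, $K$ is noncommutative. By Lemma 2.1(c), its centralizer in $D$ is $k$.

**Step 2: an ideal attached to an intermediate skew field.** Let $K\subseteq L\subseteq D$, and apply §3 to $\mathbb H$. In a finitely generated commutative algebra, the ideals of finite codimension have zero intersection. Hence $\mathcal O$ embeds in $\mathbb H^*$, and $C=\mathcal O$. By Lemma 3.1(a) and Proposition 3.3(a), the map
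$$\theta:B\otimes_KD\to C\otimes D,\qquad b\otimes d\mapsto\hat bd,$$
is bijective.

Let $J$ be the image under $\theta$ of the kernel of $B\otimes_KD\to D\otimes_LD$. It is a right $D$-space stable under left multiplication by $\hat B$. In particular, it is stable under conjugation by $K^\times$. With respect to a $k$-basis of $C$, its reduced vectors therefore have coordinates in $k$. So $J=I\otimes D$ for a subspace $I\subseteq C$. This subspace is an ideal, because $CI\subseteq\hat BID\subseteq J$.

Let $H=(C/I)^\circ$ be the annihilator of $I$ in $\mathbb H$. It is a subcoalgebra. Its annihilator in $C$ is $I$, by the same fact about ideals of finite codimension. Thus, for $b_i\in B$ and $d_i\in D$,
$$\sum b_i\otimes d_i=0\text{ in }D\otimes_LD\iff\sum(hb_i)d_i=0\text{ for all }h\in H. \tag{8}$$

**Step 3: $H$ is a Hopf subalgebra.** Expand the $d_i$ in a left $L$-basis of $D$. This shows that the relations on the left of (8) are spanned over $D$ by relations $\sum b_il_i=0$ with $l_i\in L$. Hence $h\in\mathbb H$ belongs to $H$ exactly when
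$$\sum b_il_i=0\ \Longrightarrow\ \sum(hb_i)l_i=0\qquad(b_i\in B,\ l_i\in L).$$
This condition holds for $1$ and is closed under products, since $B$ is $\mathbb H$-stable. So $H$ is a subbialgebra, and $I$ is a bi-ideal. Every bi-ideal of a commutative Hopf algebra is a Hopf ideal [Ni, Theorem 1]. Therefore $H$ is a Hopf subalgebra.

**Step 4: $L=D^H$.** Given $f\in D$, use Proposition 3.3(b) to write $f=c^{-1}b$ with $b,c\in B$. Then
$$f\in L\iff f\otimes1=1\otimes f\text{ in }D\otimes_LD\iff b\otimes1-c\otimes f=0\text{ in }D\otimes_LD.$$
By (8), the last condition says that $\hat c(\hat f-f)=0$ in $\operatorname{Hom}_k(H,D)$. Since $\hat c$ is invertible, this is equivalent to $f\in D^H$.

Thus $L=D^H$, which is free by Theorem B. ∎
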